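\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{Def}[subsubsection]{Definition}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\AA{\mathcal A}\def\MM{\mathcal M}\def\OO{\mathcal O}
\def\PP{\mathcal P}\def\QQ{\mathcal Q}
\def\bpsi{\overline\psi}
\def\RlHom{\mathbf R\mathcal Hom}

\begin{document}
\title[Polynomial stability conditions at large volume]{Polynomial stability conditions at large volume: existence and classification}
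\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polynomial stability conditions on a projective scheme whose limit slices have finite length and are preserved by an ample line bundle. No form of the central charge is assumed. Such a stability condition exists if and only if an inequality of degrees and an inequality of phases hold for every prime divisor in every subvariety. Bayer's existence theorem is a special case, and the construction also works on compact complex spaces.

As applications, we find the optimal universal constant $c$ for which the large volume limit exists in all directions $B+i\omega$ with $c\omega\pm B$ ample: it is $\tan\frac{\pi}{4n-2}$ in dimension $n$. On a surface, the limit exists exactly when the deformed Hermitian Yang--Mills equation is solvable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

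\section{Introduction}

The purpose of this article is to decide which polynomial central charges belong to a stability condition at the large volume limit. Bayer \cite{Bay} gave a sufficient condition. We replace it by a necessary and sufficient one, of Nakai--Moishezon type.

\subsection{Bayer's family}
Let $X$ be a normal projective variety of dimension $n$, with an ample class $\omega$ and a unipotent class $U$. Let $(\rho_0,\dots,\rho_n)\in(\C^*)^{n+1}$ be a \emph{stability vector}, meaning that $\Im(\rho_d/\rho_{d+1})>0$ for all $d<n$. By \cite[Theorem 3.2.2]{Bay},
\begin{equation}\label{eq:bayer}
Z(E)(m)=\int_X\sum_{d=0}^n\rho_d\,\omega^dm^d\cdot\ch(E)\cdot U
\end{equation}
is the central charge of a polynomial stability condition on $D^b(X)$. In this family the asymptotic phase of a subvariety depends only on its dimension. It therefore covers the ray $m(B+i\omega)$ of the complexified ample cone only when $B$ is proportional to $\omega$.

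\subsection{Related work}
Toda \cite{Toda} constructed some of these stability conditions independently on Calabi--Yau threefolds. For the heart $\Coh X$, more general degree functions, including analytic ones, are studied in \cite{Toma,MPT,Del}.

Bridgeland stability conditions are now known to exist on all projective varieties \cite{Li,LLL}. Xu \cite{Xu} showed that they recover Gieseker stability along the rays $me^{i\theta}H$, for $\theta$ in a small sector. For general rays $m(B+i\omega)$, Fan \cite{Fan}, following Stoppa, related the stability of line bundles on surfaces to the deformed Hermitian Yang--Mills (dHYM) equation. These results do not determine which polynomial central charges admit a stability condition on $D^b(X)$.

\subsection{Results}
Letting $m\to\infty$ in a polynomial stability condition gives a real-valued slicing $\PP_\infty$. We say that the stability condition is \emph{at large volume} if tensoring with an ample line bundle preserves $\PP_\infty$. We call it \emph{finite} if the slices $\PP_\infty(t)$ have finite length; this is weaker than local finiteness.

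Let $X$ be a projective scheme and $Z\colon K(X)\to\C[m]$ \emph{any} homomorphism. Theorem \ref{main} says that the finite polynomial stability conditions at large volume with central charge $Z$ are in bijection with the real functions $\psi$ on the set of subvarieties of $X$ with the following properties. Each $Z(\OO_V)$ is non-zero with leading coefficient in $\R_{>0}e^{i\pi\psi(V)}$, and
\begin{equation}\label{eq:criterion}
\deg Z(\OO_W)<\deg Z(\OO_V),\qquad \psi(V)<\psi(W)<\psi(V)+1
\end{equation}
for every prime divisor $W\subset V$. The existence half requires neither normality nor projectivity, and has a version for compact complex spaces.

For the central charges \eqref{eq:bayer}, it follows that Bayer's hypothesis on $\rho$ is necessary, and that his stability conditions are unique in this class up to shift. They are also locally finite, which is the hypothesis of his deformation theorem, and they exist on all compact K\"ahler manifolds (Corollary \ref{cor:bayer}).

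When $X$ is smooth and $\deg Z(\OO_V)=\dim V$, being at large volume just means that the Harder--Narasimhan (HN) factors of a $d$-dimensional object have central charge $O(m^d)$. For finite stability conditions on a surface, it follows from the stability of points (Proposition \ref{prop:mass}).

\subsection{The complexified ample cone}
Corollary \ref{cor:cone} constructs the large volume limit along $m(B+i\omega)$ whenever $\tan(\frac{\pi}{4n-2})\,\omega\pm B$ are ample, and shows that this constant is optimal. It also treats polynomial paths whose direction tends to the boundary of the ample cone.

Along a ray, the phase inequalities in \eqref{eq:criterion} are of the kind introduced by Collins, Jacob and Yau \cite{CJY}. On a surface they are equivalent to the solvability of the dHYM equation (Corollary \ref{cor:dhym}).

\subsection{The space of large volume limits}
In section \ref{sect:space} we show that, for smooth $X$, the numerical stability conditions of degree $n$ in our classification form a contractible space.

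Three questions remain open. We do not prove that the new stability conditions are limits of Bridgeland stability conditions. We do not know whether stability of points implies being at large volume in dimension $\ge3$. Finally, without finiteness we only obtain weak phase inequalities as a necessary condition; section \ref{sect:wall} shows that leading terms cannot decide the case of equality.

\subsection{Notation}
Throughout, $X$ is a separated scheme of finite type over a field, or a compact complex space. We write $D^b(X)$ for the derived category of complexes with bounded coherent cohomology, and $K(X)$ for its Grothendieck group. We put $\dim E=\dim\supp E$, and let $D_{\le e}$ be the subcategory of objects with $\dim E\le e$.

Subvarieties are closed, reduced and irreducible. ``Along $V$'' means on a Zariski open set meeting $V$. If $V$ is a component of a closed set containing $\supp E$, we write $\mult_VH^k(E)$ for the generic length of $H^k(E)$ along $V$, and $\mu_V(E)=\sum_k\mult_VH^k(E)$.

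A polynomial \emph{has limit phase $t$} if it is non-zero and its leading coefficient lies in $\R_{>0}e^{i\pi t}$.

\section{Polynomial stability conditions}

\subsection{Slicings}
We recall the definitions of \cite[section 2]{Bay}. Let $S$ be the set of germs at $+\infty$ of continuous real functions $\phi$ such that $f(m)\in\R_{>0}e^{i\pi\phi(m)}$ for some $f\in\C[m]$. It is linearly ordered by comparison at $m\gg0$, written $\prec$.

An $S$-valued \emph{slicing} consists of full additive subcategories $\PP(\phi)$ with $\PP(\phi+1)=\PP(\phi)[1]$ and $\Hom(\PP(\phi),\PP(\phi'))=0$ for $\phi\succ\phi'$, such that every object has a finite filtration with factors in slices of strictly decreasing phase. The slices are then extension-closed, and a slicing contained in another one is equal to it. Real-valued slicings are defined in the same way. For an interval $I$, the category $\PP(I)$ consists of the objects whose HN factors have phases in $I$.

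A \emph{polynomial stability condition} $(Z,\PP)$ is an $S$-valued slicing together with a homomorphism $Z\colon K(X)\to\C[m]$, such that $Z(E)(m)\in\R_{>0}e^{i\pi\phi(m)}$ for $0\ne E\in\PP(\phi)$ and $m\gg0$.

\subsection{The limit slicing}
Let $\PP_\infty(t)$ be the extension closure of the $\PP(\phi)$ with $\phi(+\infty)=t$. This is a real-valued slicing \cite[section 2.2]{Bay}. If $0\ne E\in\PP_\infty(t)$, then $Z(E)$ has limit phase $t$.

Let $\QQ$ be a real-valued slicing and $I$ an interval of length less than one. A \emph{strict exact sequence} in $\QQ(I)$ is an exact triangle $A\to E\to B$ with all terms in $\QQ(I)$. We call $A$ a strict subobject and $B$ a strict quotient of $E$. The category $\QQ(I)$ has \emph{finite length} if there are no infinite chains of proper strict subobjects or of proper strict quotients \cite[section 4]{Br}.

\begin{Def}
A polynomial stability condition $(Z,\PP)$ is
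\begin{enumerate}
\item \emph{finite} if every $\PP_\infty(t)$ has finite length;
\item \emph{locally finite} if there is $\epsilon>0$ such that $\PP_\infty(I)$ has finite length for all intervals $I$ of length at most $\epsilon$;
\item \emph{at large volume}, for $X$ projective, if there is an ample line bundle $L$ with $\PP_\infty(t)\otimes L=\PP_\infty(t)$ for all $t$.
\end{enumerate}
\end{Def}
Condition (b) is a rewording of \cite[Definition 8.2.1]{Bay}. Condition (c) says that $\PP$ and $\PP\otimes L$ have distance zero in the semi-metric of \cite[section 8.1]{Bay}.

\section{The family of large volume limits}

\subsection{Real perversities}
Let $\D=\RlHom(-,\omega_X^\bullet)$ be the duality functor, normalized so that it fixes skyscraper sheaves; see \cite{RD}, and \cite{RR} for complex spaces. It is an anti-involution of $D^b(X)$ preserving supports. It sends a sheaf of dimension $d$ to a complex in degrees $[-d,0]$. If $V$ is a component of $\supp E$, then
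\begin{equation}\label{eq:dual}
\mult_VH^{-k-\dim V}(\D E)=\mult_VH^k(E).
\end{equation}

\begin{Def}
Let $\psi$ be a real function on the set of subvarieties of $X$, and put $\bpsi(V)=-\dim V-\psi(V)$. We call $\psi$ a \emph{perversity} if $\psi(W)\ge\psi(V)$ and $\bpsi(W)\ge\bpsi(V)$ whenever $W\subsetneq V$. It is \emph{strict} if all these inequalities are strict.
\end{Def}

For a perversity $\psi$ and $E\in D^b(X)$, set
\[
\psi^-(E)=\min\{\psi(V)-k\mid V\subset\supp H^k(E)\},\qquad
\psi^+(E)=-\bpsi^{\,-}(\D E),
\]
with $\psi^-(0)=+\infty$. The minimum is attained at a component of the support of some $H^k(E)$. Lower bounds on $\psi^-$ and upper bounds on $\psi^+$ are preserved by extensions, and $\psi^\pm(E[1])=\psi^\pm(E)+1$. If $V$ is a component of $\supp E$ and $H^k(E)\ne0$ along $V$, then \eqref{eq:dual} gives
\begin{equation}\label{eq:generic}
\psi^-(E)\le\psi(V)-k\le\psi^+(E).
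\end{equation}

\begin{Prop}\label{prop:slicing}
The categories $\PP^\psi(t)=\{E\mid\psi^-(E)\ge t\ge\psi^+(E)\}$ form a real-valued slicing. The HN factors of $E\ne0$ are supported in $\supp E$, and their extreme phases are $\psi^\pm(E)$.
\end{Prop}

For integer-valued $\psi$ on a scheme, this is the perverse coherent t-structure of Deligne, Bezrukavnikov and Kashiwara \cite{AB,Ka1}. A fractional example appears in \cite{Ka2}. In section \ref{sect:slicing} we adapt their argument to real values and to complex spaces.

The slicing $\PP^\psi$ is preserved by all line bundles, and $\D\PP^\psi(t)=\PP^{\bpsi}(-t)$. For each subvariety $V$, some HN factor of $\OO_V$ is non-zero along $V$. By \eqref{eq:generic}, a shift of this factor is an object
\begin{equation}\label{eq:GV}
G_V\in\PP^\psi(\psi(V))\quad\text{with support $V$, concentrated in degree $0$ along $V$.}
\end{equation}

\subsection{Construction and classification}

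\begin{Def}
A homomorphism $Z\colon K(X)\to\C[m]$ is \emph{filtered} if every $Z(\OO_V)$ is non-zero, and its leading term $z(V)$ satisfies:
\begin{enumerate}
\item $\deg z(W)<\deg z(V)$ whenever $W\subsetneq V$;
\item $\deg\bigl(Z(F)-\rk(F)z(V)\bigr)<\deg z(V)$ for every coherent $\OO_V$-module $F$.
\end{enumerate}
A perversity $\psi$ is \emph{associated to} $Z$ if each $z(V)$ has limit phase $\psi(V)$.
\end{Def}

On a scheme, (b) follows from (a), because $[F]-\rk(F)[\OO_V]$ is a combination of classes $[\OO_W]$ with $W\subsetneq V$. Also, every inclusion of subvarieties refines to a chain of prime divisors. So on a scheme, ``$Z$ is filtered and $\psi$ is a strict perversity associated to $Z$'' is exactly the criterion of the introduction. If $X$ is connected, such a $\psi$ is determined by $Z$ up to an even constant.

\begin{Thm}\label{main}
Let $Z\colon K(X)\to\C[m]$ be a homomorphism.
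\begin{enumerate}
\item If $Z$ is filtered and $\psi$ is a strict perversity associated to $Z$, then there is a unique polynomial stability condition $(Z,\PP)$ with $\PP_\infty=\PP^\psi$. It is finite, and skyscraper sheaves are stable.
\end{enumerate}
Now assume that $X$ is a projective scheme.
\begin{enumerate}[start=2]
\item The stability conditions in (a) are at large volume. Conversely, if $(Z,\PP)$ is finite and at large volume, then $Z$ is filtered, and $(Z,\PP)$ arises from (a) for a unique $\psi$.
\item The stability condition in (a) is locally finite if and only if there is $\epsilon>0$ such that $\epsilon\le\psi(W)-\psi(V)\le1-\epsilon$ for all subvarieties $V$ and prime divisors $W\subset V$.
\item If $Z$ is filtered and $(Z,\PP)$ is at large volume, but not necessarily finite, then $\PP_\infty=\PP^\psi$ for a perversity $\psi$ associated to $Z$.
\end{enumerate}
\end{Thm}

Part (a) is proved in section \ref{sect:HN}, and the other parts in section \ref{sect:converse}. Here we only check positivity.

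\begin{Lem}\label{lem:positive}
Let $Z$ be filtered and $\psi$ associated to $Z$. If $0\ne E\in\PP^\psi(t)$, then $Z(E)$ has limit phase $t$.
\end{Lem}
\begin{proof}
Let $V_j$ be the components of $\supp E$. By \eqref{eq:generic}, along $V_j$ the complex $E$ is concentrated in degree $k_j=\psi(V_j)-t$. Each cohomology sheaf of $E$ has a finite filtration in which every quotient is an $\OO_{V_j}$-module for some $j$. Hence
\[
Z(E)=\sum_j(-1)^{k_j}\mu_{V_j}(E)\,z(V_j)+\bigl(\text{terms of degree}<\max_j\deg z(V_j)\bigr).
\]
All monomials in the sum have limit phase $t$, so they do not cancel.
\end{proof}

\subsection{Other descriptions of large volume}
The following will be proved in section \ref{sect:mass}.

\begin{Prop}\label{prop:mass}
Let $X$ be a smooth projective variety over an algebraically closed field. Let $(Z,\PP)$ be a polynomial stability condition with $\deg Z(\OO_V)=\dim V$ for all $V$.
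\begin{enumerate}
\item It is at large volume if and only if $\deg Z(A)\le\dim E$ for every object $E$ and every HN factor $A$ of $E$.
\item This is the case if $X$ is a surface, $(Z,\PP)$ is finite, and all skyscraper sheaves are stable of the same phase.
\end{enumerate}
\end{Prop}

\section{The large volume limit}

In this section $X$ is a projective scheme of dimension $n$, unless stated otherwise. Classes on $X$ are complex polynomials in Chern classes of vector bundles, and $U$ is a class with constant term $1$. If $X$ is singular, $\ch(E)$ stands for the Riemann--Roch class $\tau(E)$ of \cite[Theorem 18.3]{Fu}. We only use that $\ch(\OO_V)\cdot U$ equals $[V]$ plus a combination of classes of proper subvarieties of $V$.

\subsection{Arbitrary leading classes}
Given classes $\Theta_d$ of codimension $d$, consider
\[
Z_\Theta(E)(m)=\int_X\sum_{d=0}^n\Theta_d\,m^d\cdot\ch(E)\cdot U.
\]

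\begin{Cor}\label{cor:bayer}
\begin{enumerate}
\item A finite stability condition at large volume with central charge $Z_\Theta$ exists if and only if there is a strict perversity $\psi$ with $\Theta_{\dim V}\cdot V\in\R_{>0}e^{i\pi\psi(V)}$ for all $V$.
\item For $\Theta_d=\rho_d\omega^d$ with $\omega$ ample, this holds if and only if $\rho$ is a stability vector. The stability condition is then locally finite. On a normal variety it is Bayer's, up to an even shift.
\item On a compact complex manifold, with $\Theta_d$ and $U$ in $H^{2*}(X,\C)$, the condition in (a) implies that $Z_\Theta$ is the central charge of a finite polynomial stability condition. In particular, this applies to \eqref{eq:bayer} for every K\"ahler class and every stability vector.
\end{enumerate}
\end{Cor}
\begin{proof}
If $\dim V=d$, then $Z_\Theta(\OO_V)=(\Theta_d\cdot V)m^d+O(m^{d-1})$. On a scheme, a filtered central charge has $\deg z(V)\ge d$. So $Z_\Theta$ is filtered exactly when no $\Theta_d\cdot V$ vanishes, and (a) follows from Theorem \ref{main}. Part (c) follows from Theorem \ref{main}(a), since an $\OO_V$-module of rank $r$ has Chern character $r[V]$ plus terms of higher degree \cite{AH}.

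In (b), necessity follows from \eqref{eq:criterion}. Conversely, a stability vector has phases $t_d$ with $0<t_d-t_{d+1}<1$, and $\psi(V)=t_{\dim V}$ satisfies Theorem \ref{main}(c). Put $p(d)=\lceil t_d\rceil-1$. Then $\psi^-(E)>0$ if and only if $k\le p(\dim V)$ whenever $V\subset\supp H^k(E)$. Thus $\PP_\infty((0,1])$ is Bayer's heart $\AA^p$. By \eqref{eq:generic}, only finitely many limit phases occur modulo $1$, so this heart equals $\PP((\epsilon,1+\epsilon])$ for small $\epsilon>0$. A polynomial stability condition is determined by such a heart and its central charge \cite[section 2.3]{Bay}.
\end{proof}

\subsection{Paths in the complexified ample cone}
For polynomials $B(m),\omega(m)$ with coefficients in $N^1(X)_\R$, let
\begin{equation}\label{eq:path}
Z(E)(m)=-\int_Xe^{-B(m)-i\omega(m)}\cdot\ch(E)\cdot U.
\end{equation}

\begin{Cor}\label{cor:cone}
Let $n\ge2$ and $c_n=\tan\frac{\pi}{4n-2}$.
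\begin{enumerate}
\item Suppose that $\omega(m)-mH$ and $c\,\omega(m)\pm B(m)$ are nef for $m\gg0$, for some ample real class $H$ and some $0<c<c_n$. Then \eqref{eq:path} is the central charge of a locally finite stability condition at large volume. In particular, this holds for the ray $m(B+i\omega)$ if $c_n\omega\pm B$ are ample.
\item For every $c>c_n$ there are classes $B,\omega$ on the blow-up of $\mathbb P^n$ at a point, with $c\,\omega\pm B$ ample, such that no polynomial stability condition at large volume has the central charge of the ray $m(B+i\omega)$.
\end{enumerate}
\end{Cor}
\begin{proof}
(a) We take $m\gg0$ and omit it from the notation. Put $\gamma=\arctan c$ and $A_\pm=(c\omega\pm B)/2c$. These classes are nef, and
\[
\omega=A_++A_-,\qquad\omega-iB=\sqrt{1+c^2}\,\bigl(e^{-i\gamma}A_++e^{i\gamma}A_-\bigr).
\]
Let $\dim V=d$. Expanding $(\omega-iB)^d\cdot V$ gives terms with arguments in $[-d\gamma,d\gamma]$, whose absolute values add up to $(1+c^2)^{d/2}\omega^d\cdot V$. As $d\gamma<\pi/2$, this polynomial has the same degree as $\omega^d\cdot V$, and it has a limit phase $\theta(V)$ with $|\theta(V)|\le d\gamma/\pi$.

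Let $W\subset V$ be a prime divisor. Choose an effective Cartier divisor $A$ on $V$ containing $W$, and $\epsilon>0$ with $H|_V-\epsilon A$ ample. Then
\[
\omega^d\cdot V\ge m\,\omega^{d-1}\cdot H\cdot V\ge\epsilon m\,\omega^{d-1}\cdot W.
\]
So proper subvarieties of $V$ contribute only lower order terms to $Z(\OO_V)$. Hence $Z$ is filtered, and $z(V)$ is the leading term of $-(-i)^d(\omega-iB)^d\cdot V/d!$. It has limit phase $\psi(V)=1-d/2+\theta(V)$, and
\[
\bigl|\psi(W)-\psi(V)-\tfrac12\bigr|\le(2n-1)\gamma/\pi<\tfrac12.
\]
Now apply Theorem \ref{main}(a)--(c).

(b) After decreasing $c$, we may assume $\pi/2<(2n-1)\gamma<\pi$. Let $W$ be the exceptional divisor, $h$ the pull-back of the hyperplane class, and $H$ ample. Define $B,\omega$ by $A_+=KH$ and $A_-=H+Nh$.

The argument of $(\omega-iB)^{n-1}\cdot W$ is independent of $N$, and tends to $-(n-1)\gamma$ as $K\to\infty$. For fixed $K$, the argument of $(\omega-iB)^n$ tends to $n\gamma$ as $N\to\infty$. So for $N\gg K\gg0$ the argument of $z(W)/z(X)$ is close to $\pi/2-(2n-1)\gamma$, and lies in $(-\pi,0)$.

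Taking $c$ close to $c_n$, we also have $n\gamma<\pi/2$, so $Z$ is filtered as in (a). By Theorem \ref{main}(d), a stability condition at large volume would force this argument to lie in $[0,\pi]$.
\end{proof}

For a ray with $B$ not proportional to $\omega$, the function $\psi$ is not constant on curves. These stability conditions therefore lie outside Bayer's family.

\subsection{The dHYM equation}
Let $X$ be a smooth complex projective variety, and let $Z$ be the central charge \eqref{eq:path} of a ray $m(B+i\omega)$ with $\omega$ ample. Fix a K\"ahler form $\chi$ in the class $\omega$. The dHYM equation asks for a closed real $(1,1)$-form $\alpha$ in the class $-B$ such that $(\alpha+i\chi)^n$ has constant argument.

\begin{Cor}\label{cor:dhym}
\begin{enumerate}
\item Let $X$ be a surface. The dHYM equation is solvable if and only if $Z$ is the central charge of a finite polynomial stability condition in which all skyscraper sheaves are stable of the same phase.
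\item In any dimension, suppose that $Z$ is the central charge of a finite stability condition at large volume, normalized by $\psi=1$ on points. Then the dHYM equation is solvable on every smooth subvariety $V$ with $0<\psi(V)<1$.
\end{enumerate}
\end{Cor}
\begin{proof}
(a) We have $z(x)=-1$ for points, $z(C)=(B+i\omega)\cdot C\,m$ for curves, and $z(X)=\frac12(\omega-iB)^2m^2$. By the Hodge index theorem, $(\omega-iB)^2\notin\R_{\le0}$. So there are limit phases $\psi(x)=1$, $\psi(C)\in(0,1)$ and $\psi(X)\in(-1,1)$. Up to an even constant, this is the only candidate for a strict perversity.

Since $\psi(C)-\psi(X)\in(-1,2)$, it is a strict perversity exactly when $\Im(z(C)/z(X))>0$ for all curves $C$. By \cite[Proposition 8.5]{CJY}, this condition is equivalent to solvability. Conclude by Theorem \ref{main} and Proposition \ref{prop:mass}(b).

(b) The number $\theta(W)=\pi(1-\psi(W))$ is an argument of $(-B+i\omega)^d\cdot W$, where $d=\dim W$. For $W\subsetneq V$ with $d>0$ we have $0<\theta(W)<\theta(V)<\pi$. Hence
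\[
\bigl(\Re(-B+i\omega)^d-\cot\theta(V)\,\Im(-B+i\omega)^d\bigr)\cdot W>0.
\]
By \cite[Corollary 1.5]{CLT}, on a projective manifold these inequalities imply solvability with angle $\theta(V)\in(0,\pi)$.
\end{proof}

\subsection{The case of equality}\label{sect:wall}
On a smooth projective curve, let $Z=-\deg-(m-ic)\rk$ with $c\in\R$. The leading terms do not depend on $c$. Up to an even constant, the only associated perversity is $\psi=1$, with $\PP^\psi(1)=\Coh X$.

For $c>0$, slope stability is a polynomial stability condition at large volume with this central charge. For $c<0$ there is none: a semistable sheaf of positive rank would have phase $\succ1$, and would map onto a skyscraper sheaf of phase $1$.

\section{Existence of Harder--Narasimhan filtrations}\label{sect:HN}

We first construct the slicing $\PP^\psi$, then show that its slices have finite length, and finally refine each slice using $Z$. Working in finite length quasi-abelian slices is an idea used by Bridgeland \cite{Br} and, for limit stability on threefolds, by Toda \cite{Toda}.

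\subsection{The perverse slicing}\label{sect:slicing}

\begin{Lem}\label{lem:hom}
If $\psi^-(E)>\psi^+(F)$, then $\Hom(E,F)=0$.
\end{Lem}
\begin{proof}
We have $\RlHom(E,F)=\D T$ for the bounded above complex $T=E\otimes^{\mathbf L}\D F$. A component $V$ of $\supp H^k(T)$ lies in $\supp H^i(E)\cap\supp H^j(\D F)$ for some $i,j$ with $i+j\ge k$. Therefore
\[
0<\psi^-(E)-\psi^+(F)\le(\psi(V)-i)+(\bpsi(V)-j)\le-\dim V-k.
\]
So each $\D(H^k(T)[-k])$ lies in degrees $\ge1$. The same holds for $\D(\tau_{<-N}T)$ with $N\gg0$, and hence for $\D T$.
\end{proof}

\begin{Lem}\label{lem:trunc}
For every $E$ and $t$ there is an exact triangle $E'\to E\to E''$, supported in $\supp E$, with $\psi^-(E')>t\ge\psi^+(E'')$. There is also one with $\psi^-(E')\ge t>\psi^+(E'')$.
\end{Lem}
\begin{proof}
The second statement follows from the first by duality. Fix a closed set $Y$ and work with objects supported in $Y$. By the octahedral axiom, $E$ has the required triangle as soon as some $E_1$ has one and there is a triangle
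\[
G\to E\to E_1\ \text{ with }\psi^-(G)>t,\quad\text{or}\quad E_1\to E\to G\ \text{ with }\psi^+(G)\le t.
\]
We use Noetherian induction on $Y$, and then induction on $\mu_V(E)$ for a fixed component $V$ of $Y$. If $\mu_V(E)=0$, the support of $E$ is smaller than $Y$.

Otherwise, let $k$ be the lowest degree in which $E$ is non-zero along $V$, and consider the natural map
\[
G(E):=\tau_{\le k}\RlHom(\OO_V,E)\longrightarrow E.
\]
The source is supported in $V$, so $\psi^-(G(E))\ge\psi(V)-k$. Along $V$, it is the subsheaf of $H^k(E)$ annihilated by the ideal of $V$, placed in degree $k$. This subsheaf has positive multiplicity, so the cone has smaller $\mu_V$. This settles the case $\psi(V)-k>t$.

Now let $\psi(V)-k\le t$. By \eqref{eq:dual}, the lowest degree $k'$ of $\D E$ along $V$ satisfies $k'\le-k-\dim V$. So $\bpsi(V)-k'\ge-t$, and $G=\D(G(\D E))$ has $\psi^+(G)\le t$. Again by \eqref{eq:dual}, the fibre of $E\to G$ has smaller $\mu_V$.
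\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slicing}]
Lemma \ref{lem:hom} gives the Hom-vanishing. Suppose that $E$ has an HN filtration with last factor $A$ of phase $t$. Then $\psi^-(E)\ge t$, and the non-zero map $E\to A$ forces equality. The same argument applies to $\psi^+$.

For existence we use the same double induction as above. Choose $k$ with $H^k(E)\ne0$ along $V$, and put $t=\psi(V)-k$. Two applications of Lemma \ref{lem:trunc} filter $E$ by three objects $E_{>t},E_t,E_{<t}$ supported in $\supp E$, where
\[
\psi^-(E_{>t})>t,\qquad E_t\in\PP^\psi(t),\qquad\psi^+(E_{<t})<t.
\]
By \eqref{eq:generic}, along $V$ they lie in degrees $<k$, $k$ and $>k$, respectively. So $E_{>t}$ and $E_{<t}$ have smaller $\mu_V$ than $E$. By induction they have HN filtrations, with phases $>t$ and $<t$. Together with $E_t$ these give the filtration of $E$.
\end{proof}

The proof only involves subvarieties of the supports. It therefore also applies to $D_{\le e}$, for a perversity defined on subvarieties of dimension at most $e$.

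\subsection{Finite length}

\begin{Prop}\label{prop:length}
Let $\psi$ be a perversity, and $I=[s,t]$ with $0\le t-s<1$.
\begin{enumerate}
\item If $\psi(W)-\psi(V)>t-s$ and $\bpsi(W)-\bpsi(V)>t-s$ for all $W\subsetneq V$, then $\PP^\psi(I)$ has finite length.
\item If $X$ is a projective scheme, and $s=\psi(V)$, $t=\psi(W)$ for a prime divisor $W\subset V$, then $\PP^\psi(I)$ does not have finite length.
\end{enumerate}
\end{Prop}
\begin{proof}
(a) Let $A\to E\to Q$ be a strict exact sequence, and $W$ a component of $\supp Q$. By \eqref{eq:generic}, along $W$ the complex $Q$ lies in the unique degree $k$ with $\psi(W)-k\in I$. We claim that
\begin{equation}\label{eq:bound}
\text{$W$ is a component of $\supp H^k(E)$, and }\mu_W(Q)\le\mult_WH^k(E).
\end{equation}
Indeed, $\psi(W)-k-1<s$, so $H^{k+1}(A)$ vanishes along $W$. Thus $H^k(E)\to H^k(Q)$ is surjective along $W$. If $W\subsetneq V\subset\supp H^k(E)$, then $\psi(V)-k<\psi(W)-k-(t-s)\le s$, contrary to $\psi^-(E)\ge s$. This proves \eqref{eq:bound}.

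Suppose that $\dots\to E_1\to E_0$ is an infinite chain of strict subobjects, with non-zero quotients $K_j=E_j/E_{j+1}$. After discarding finitely many terms, there is $d$ such that $\dim K_j\le d$ for all $j$, with equality infinitely often.

On objects of $\PP^\psi(I)\cap D_{\le d}$, consider $\nu=\sum_{\dim W=d}\mu_W$. It is additive in strict exact sequences, because along each $W$ all these objects lie in the same degree. Hence $\nu(E_0/E_j)\to\infty$. But by \eqref{eq:bound}, $\nu(E_0/E_j)$ is at most the sum of the multiplicities of the sheaves $H^k(E_0)$ along the components of their supports. This is a contradiction. Chains of quotients are excluded by duality.

(b) It suffices to show that every $E\in\PP^\psi(I)$ with support $V$, for example $G_V$, has a proper strict subobject with support $V$. Along $V$, the complex $E$ lies in degree $0$. So at the generic point $w$ of $W$ we have $H^0(E)_w\ne0$. Also $H^k(E)_w=0$ for $k>0$, since $\psi(W)-k<s$. Therefore
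\[
\mathcal Ext^0(E,G_W)_w=\Hom\bigl(H^0(E)_w,(G_W)_w\bigr)\ne0.
\]
By Serre's theorems, there is a non-zero map $f\colon E\to G_W\otimes L^N$ for $L$ ample and $N\gg0$.

Let $F$ be the fibre of $f$, and $E'=F_{\ge s}\in\PP^\psi(I)$. The cone of $E'\to E$ has phases $\ge s$. It also has phases $\le t$, being an extension of $G_W\otimes L^N$ by $F_{<s}$. So $E'$ is a strict subobject. It is proper because $f$ vanishes on it. Along $V$, truncation at $s$ is the standard truncation $\tau_{\le0}$, by \eqref{eq:generic}. Hence $E'\cong E$ along $V$, and $\supp E'=V$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
Fix $t$. The category $\PP^\psi(t)$ has finite length by Proposition \ref{prop:length}(a). By Lemma \ref{lem:positive}, each of its non-zero objects $E$ has a phase $\phi(E)\in S$ with limit $t$. In a strict exact sequence $A\to E\to B$ of non-zero objects, $\phi(E)$ lies between $\phi(A)$ and $\phi(B)$, strictly so unless these are equal.

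Call $E$ semistable if $\phi(A)\preceq\phi(E)$ for all non-zero strict subobjects $A$. Equivalently, $\phi(E)\preceq\phi(B)$ for all non-zero strict quotients $B$. Let $\PP(\phi)$ consist of $0$ and the semistable objects of phase $\phi$.

\subsubsection*{Step 1}
\emph{If $f\colon E\to F$ is a non-zero map of semistable objects of $\PP^\psi(t)$, then $\phi(E)\preceq\phi(F)$.}

The cone of $f$ has phases in $[t,t+1]$. So it is filtered by objects $K[1]$, $C$, $Q$, possibly zero, with $K,Q\in\PP^\psi(t)$ and $C\in\PP^\psi((t,t+1))$. Let $E'$ be the cone of $K\to E$, and $F'$ the fibre of $F\to Q$. The octahedral axiom factors $f$ as $E\to E'\to F'\to F$, and gives a triangle $E'\to F'\to C$.

By construction, $E'$ has phases $\ge t$ and $F'$ has phases $\le t$. The triangle then shows that both lie in $\PP^\psi(t)$. They are non-zero because $f\ne0$. If $C\ne0$, then $Z(F')-Z(E')=Z(C)$ has a limit phase in $(t,t+1)$, so $\phi(E')\prec\phi(F')$. In all cases,
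\[
\phi(E)\preceq\phi(E')\preceq\phi(F')\preceq\phi(F).
\]

\subsubsection*{Step 2}
\emph{The phases of the non-zero strict quotients of $E\ne0$ have a minimum $\phi_{\min}(E)$.}

This and the next step follow \cite[Proposition 2.4]{Br}. The claim is clear if $E$ is semistable. Otherwise, finite length provides a semistable strict subobject $A$ with $\phi(A)\succ\phi(E)$. By Noetherian induction on strict quotients, we may assume that $\phi_0=\phi_{\min}(E/A)$ exists. Then $\phi_0\prec\phi(A)$.

Suppose that $E$ has a strict quotient $B$ with $\phi(B)\prec\phi_0$. By finite length we may take $B$ semistable. Step 1 gives $\Hom(A,B)=0$, so $A\to E$ lifts to the fibre $K$ of $E\to B$. The cone of $A\to K$ has phases $\ge t$. It is also the fibre of a map $E/A\to B$, so it has phases $\le t$. Thus $B$ is a strict quotient of $E/A$, a contradiction. Hence $\phi_{\min}(E)=\phi_0$.

\subsubsection*{Step 3}
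\emph{Every $E\in\PP^\psi(t)$ has an HN filtration.}

Choose a minimal strict subobject $E'$ with $\phi(E/E')=\phi_{\min}(E)$. Then $E/E'$ is semistable. If $E''$ were a proper strict subobject of $E'$ with $\phi(E'/E'')\preceq\phi_{\min}(E)$, then $\phi(E/E'')=\phi_{\min}(E)$, contrary to minimality. So either $E'=0$ or $\phi_{\min}(E')\succ\phi_{\min}(E)$. Repeat with $E'$. The process stops by finite length.

\medskip
Together with Proposition \ref{prop:slicing}, these steps show that $(Z,\PP)$ is a finite polynomial stability condition with $\PP_\infty=\PP^\psi$.

For uniqueness, let $(Z,\PP')$ be another one with limit slicing $\PP^\psi$. Let $E\in\PP'(\phi)$, let $A\ne0$ be a strict subobject of $E$ in its limit slice, and let $A_1$ be the first $\PP'$-factor of $A$. The map $A_1\to E$ is non-zero, as $\Hom(A_1,(E/A)[-1])=0$. Hence $\phi(A)\preceq\phi(A_1)\preceq\phi$. So $\PP'(\phi)\subset\PP(\phi)$ for all $\phi$, and $\PP'=\PP$.

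Finally, $\OO_x\in\PP^\psi(\psi(x))$. By \eqref{eq:bound} and \eqref{eq:generic}, a strict exact sequence with middle term $\OO_x$ consists of sheaves supported at $x$. So $\OO_x$ is stable. \qed

\section{Classification}\label{sect:converse}

In this section $X$ is a projective scheme and $L$ is ample. We write $E_v$ for the stalk of $E$ at the generic point $v$ of a subvariety $V$.

\subsection{Slicings preserved by an ample line bundle}
Tensor t-structures are known to come from perversities \cite{AJS,CLMP,Sa}. We need the analogue for slicings, and prove it directly from two facts.

First, let $M,N$ be bounded complexes with finitely generated cohomology over a Noetherian local ring. Let $H^k(M)$ be the highest non-zero cohomology of $M$, and $H^l(N)$ the lowest of $N$. If $H^l(N)$ has finite length, then
\begin{equation}\label{eq:local}
\Ext^{l-k}(M,N)=\Hom(H^k(M),H^l(N))\ne0.
\end{equation}
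Second, for fixed $i$ and $j\gg0$, the group $\Ext^i(E,F\otimes L^j)$ is the space of sections of the globally generated sheaf $\mathcal Ext^i(E,F)\otimes L^j$. So
\begin{equation}\label{eq:serre}
\Ext^i(E,F\otimes L^j)=0\text{ for }j\gg0\quad\Longrightarrow\quad\Ext^i(E_v,F_v)=0\text{ for all }v.
\end{equation}

\begin{Lem}\label{lem:recognize}
Let $\QQ$ be a real-valued slicing of $D_{\le e}$. Suppose that for each $V$ of dimension at most $e$ there is a $\QQ$-semistable object $G$, of phase $s$, with the following properties. The stalk $G_v$ is non-zero with finite length cohomology, and for all $t$ and $E\in\QQ(t)$,
\[
\Ext^i(E_v,G_v)=0\text{ for }i<t-s,\qquad\Ext^i(G_v,E_v)=0\text{ for }i<s-t.
\]
Then $\QQ=\PP^\psi$ for a perversity $\psi$.
\end{Lem}
\begin{proof}
Taking $E=G$ and using \eqref{eq:local}, we see that $G_v$ lies in a single degree. Shift $G$ so that this degree is $0$, and let $\psi(V)$ be its phase.

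Let $E\in\QQ(t)$. If $k$ is the highest degree of $E_v$, then \eqref{eq:local} gives $-k\ge t-\psi(V)$. Hence $\psi(V)-j\ge t$ whenever $V\subset\supp H^j(E)$. The complex $(\D G)_v$ lies in degree $-\dim V$, and $\Ext^i(G_v,E_v)=\Ext^i((\D E)_v,(\D G)_v)$. In the same way we get $\bpsi(V)-j\ge-t$ whenever $V\subset\supp H^j(\D E)$.

Apply these two inequalities to the object $G$ attached to $V$ and to a subvariety $W\subset V$. They give $\psi(W)\ge\psi(V)$ and $\bpsi(W)\ge\bpsi(V)$, so $\psi$ is a perversity. They also say that $\QQ(t)\subset\PP^\psi(t)$, so the two slicings agree.
\end{proof}

\begin{Prop}\label{prop:invariant}
A real-valued slicing $\QQ$ of $D^b(X)$ preserved by $L$ equals $\PP^\psi$ for a unique perversity $\psi$.
\end{Prop}
\begin{proof}
By \eqref{eq:serre}, if $E$ has phases $\ge s$ and $F$ has phases $\le t$, then $\Ext^i(E_v,F_v)=0$ for $i<s-t$ and all $v$.

We claim that the HN factors of any $E$ are supported in $\supp E$. Suppose $E_v=0$, and let $A$ be the first factor with $A_v\ne0$. Let $F$ be the truncation of $E$ formed by the later factors. Then $F_v\cong A_v[1]$, which contradicts $\Ext^{-1}(A_v,F_v)=0$.

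So Lemma \ref{lem:recognize} applies, with $G$ an HN factor of $\OO_V$ that is non-zero at $v$. The perversity is unique because $\psi(V)=\psi^-(\OO_V)$ is the lowest phase of $\OO_V$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)--(d)}
The slicings $\PP^\psi$ are preserved by $L$, so the stability conditions of (a) are at large volume. Conversely, let $(Z,\PP)$ be at large volume. By Proposition \ref{prop:invariant}, $\PP_\infty=\PP^\psi$. For the object $G_V$ of \eqref{eq:GV}, the polynomial $Z(G_V)$ has limit phase $\psi(V)$, and
\begin{equation}\label{eq:class}
[G_V]=\mu_V(G_V)[\OO_V]+\sum_{W\subsetneq V}a_W[\OO_W]
\end{equation}
with finitely many integers $a_W$. If $Z$ is filtered, it follows that $z(V)$ has limit phase $\psi(V)$. This proves (d).

Now let $(Z,\PP)$ be finite, with $Z$ arbitrary. Proposition \ref{prop:length}(b), applied to $\psi$ and $\bpsi$, shows that $\psi$ is strict. We prove by induction on $\dim V$ that $Z(\OO_V)$ has limit phase $t=\psi(V)$, and has larger degree than $Z(\OO_W)$ for all $W\subsetneq V$. By \eqref{eq:class} and induction, it is enough to show $\deg Z(\OO_W)<\deg Z(G_V)$ for every prime divisor $W\subset V$.

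Choose a section of some $L^j$ that vanishes on $W$ but not on $V$. Let $C$ be the cone of the induced map $G_V\otimes L^{-j}\to G_V$. By Nakayama's lemma, $\supp C$ is the zero locus of the section in $V$. Its components $W_i$ are prime divisors, and $W$ is one of them.

We have $C\in\PP^\psi([t,t+1])$ and $t<\psi(W_i)<t+1$. By \eqref{eq:generic}, $C$ lies in degree $0$ along each $W_i$. So $[C]$ is a positive combination of the $[\OO_{W_i}]$, plus classes of proper subvarieties of the $W_i$. By induction, $Z(C)$ has degree $\max_i\deg Z(\OO_{W_i})$ and a limit phase in $(t,t+1)$.

If $\deg Z(C)\ge\deg Z(G_V)$, then
\[
Z(G_V\otimes L^{-j})=Z(G_V)-Z(C)
\]
has a limit phase in $(t-1,t)$. This is impossible, as $G_V\otimes L^{-j}\in\PP_\infty(t)$. The induction is complete. So $Z$ is filtered and $\psi$ is associated to it, and (b) follows from the uniqueness in (a).

For (c), suppose that the stated bounds hold. Then Proposition \ref{prop:length}(a) applies to all closed intervals of length less than $\epsilon$. The converse is Proposition \ref{prop:length}(b), applied to $\psi$ and $\bpsi$. \qed

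\subsection{Proof of Proposition \ref{prop:mass}}\label{sect:mass}
We filter $D^b(X)$ by growth of mass, in the spirit of \cite{HLJR}. Let $\MM_e$ consist of the objects whose HN factors all have central charge of degree at most $e$.

In a heart $\PP_\infty((t,t+1])$, leading coefficients of central charges cannot cancel. So an object $E$ of this heart lies in $\MM_e$ exactly when $\deg Z(E)\le e$, and such objects form a Serre subcategory. An arbitrary object lies in $\MM_e$ exactly when its cohomology objects for this heart do. In particular, $\MM_e$ is thick.

(a) The ``only if'' part follows from Theorem \ref{main}(d) and the statement on supports in Proposition \ref{prop:slicing}. For the converse, assume $D_{\le e}\subset\MM_e$ for all $e$. Taking stalks gives an equivalence \cite[section 7]{BW}
\begin{equation}\label{eq:quotient}
D_{\le e}/D_{\le e-1}\cong\bigoplus_{\dim V=e}D^b_{\mathrm{fl}}(\OO_{X,v}),
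\end{equation}
where fl denotes finite length cohomology. As $\OO_{X,v}$ is regular, the summands have no non-trivial thick subcategories, by the Hopkins--Neeman theorem \cite{Ne}.

Suppose that $\MM_{e-1}$ contains an object of dimension $e$. Since it contains $D_{\le e-1}$, it then contains some $\OO_V$ with $\dim V=e$. This contradicts $\deg Z(\OO_V)=e$. Hence $\MM_e=D_{\le e}$ for all $e$, and $\PP_\infty$ restricts to each $D_{\le e}$.

Let $A,B\in D_{\le e}$ be $\PP_\infty$-semistable of phases $s>t$. A morphism between them in the quotient \eqref{eq:quotient} is a roof $A\leftarrow A'\to B$, where the cone $N$ of $A'\to A$ lies in $\MM_{e-1}$. For the heart $\PP_\infty((t,t+1])$, the cohomology objects of $A'$ in positive degrees are quotients of those of $N$. So $A'_{\le t}\in\MM_{e-1}$, and we may replace $A'$ by $A'_{>t}$. The morphism is therefore zero. Applying this to shifts, we get for arbitrary phases $s,t$
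\begin{equation}\label{eq:top}
\Ext^i(A_v,B_v)=0\qquad\text{if $i<s-t$ and $\dim V=e$.}
\end{equation}

We now show by induction on $e$ that $\PP_\infty$ is of the form $\PP^\psi$ on $D_{\le e}$, by checking the hypothesis of Lemma \ref{lem:recognize}. If $\dim V=e$, take an HN factor of $\OO_V$ that is non-zero at $v$, and use \eqref{eq:top}. If $\dim V<e$, take $G_V$. By induction, all $G_V\otimes L^j$ with $j\in\Z$ are semistable of the same phase, so \eqref{eq:serre} gives both vanishings. The case $e=\dim X$ proves (a).

(b) This follows the argument of \cite[Lemma 10.1]{BrK3}. After a constant rotation, skyscraper sheaves have phase $1$. Put $\AA=\PP_\infty((0,1])$. In a short exact sequence in $\AA$ with middle term $\OO_x$, both outer terms lie in $\MM_0$. Their HN factors have constant central charges adding up to $Z(\OO_x)\in\R_{<0}$, so they all lie in $\PP(1)$. Since $\OO_x$ is stable, it is simple in $\AA$.

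By finiteness, $\AA$ is generated under extensions by objects $E\in\PP_\infty(t)$, $0<t\le1$, without non-trivial strict subobjects. If such an $E$ is not a skyscraper sheaf, then $\Hom(\OO_x,E)=0$ for all $x$. This is clear for $t<1$. For $t=1$, a non-zero map would be injective in $\AA$ with cokernel in $\PP_\infty(1)$, hence an isomorphism.

By Serre duality, $\Ext^i(E,\OO_x)=0$ for all $x$ unless $i\in\{0,1\}$. So $E$ is locally a complex of free modules in degrees $-1,0$. It follows that every torsion sheaf $F$ satisfies $\Hom(\AA[j],F)=0=\Hom(F,\AA[-j])$ for $j\ge1$. Thus $F\in\AA$, and so $F\in\MM_{\dim F}$. As $\MM_2=D^b(X)$, the condition in (a) holds. \qed

\section{The space of large volume limits}\label{sect:space}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field. Let $\mathrm{LV}(X)$ be the set of finite stability conditions at large volume whose central charge is numerical and has degree at most $n$. By Theorem \ref{main}, they satisfy $\deg Z(\OO_V)=\dim V$. The map $(Z,\PP)\mapsto(Z,\psi(X))$ embeds $\mathrm{LV}(X)$ in a finite-dimensional real vector space, and we use the induced topology.

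\subsection{Contractibility}

\begin{Prop}
Let $H$ be very ample. Then $\mathrm{LV}(X)$ deformation retracts onto the part of Bayer's family with $\omega=H$ and $U=1$. In particular, it is contractible.
\end{Prop}
\begin{proof}
Write $Z=\sum Z_dm^d$. Call a subvariety \emph{special} if it is a point, or $X$, or the support of a complete intersection of divisors in multiples of $|H|$. Since $Z_d$ is numerical and vanishes on $D_{\le d-1}$, there is a number $\rho_d$, linear in $Z$, such that $Z_d(\OO_V)=\rho_dH^d\cdot V$ for all special $V$ of dimension $d$.

Every $V$ of dimension $d<n$ lies in a special subvariety of dimension $d+1$. Indeed, intersect $n-d-1$ general divisors of high degree containing $V$. By Bertini's theorem, the intersection has pure dimension $d+1$ and is irreducible away from $V$, hence irreducible.

By descending induction, $\psi$ takes a single value $t_d$ on special subvarieties of dimension $d$, and
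\begin{equation}\label{eq:window}
t_{d+1}<\psi(V)<t_{d+1}+1\qquad\text{for all $V$ of dimension $d<n$.}
\end{equation}
To see this, note that \eqref{eq:window} follows from the previous paragraph once $t_{d+1}$ is defined, and that $\rho_d$ determines $t_d$ modulo $2$.

For $d=n-1,\dots,0$ in turn, move $Z_d$ linearly to $\rho_dH^d\cdot\ch_{n-d}$. This leaves all $\rho_j$ and $t_j$ unchanged. For $\dim V=d$, the numbers $\psi(V)$ and $t_d$ differ by less than $1$. So $Z_d(\OO_V)$ stays non-zero, and its phase moves within the segment between them.

At this stage all subvarieties of dimension $d+1$ have phase $t_{d+1}$, and both ends of the segment lie in $(t_{d+1},t_{d+1}+1)$. For a prime divisor $W\subset V$, both ends lie in $(\psi(W)-1,\psi(W))$, by strictness and by \eqref{eq:window} for $W$. So \eqref{eq:criterion} holds throughout, and the homotopy stays in $\mathrm{LV}(X)$.

The homotopy ends in the stated part of Bayer's family and fixes it. That part is parametrized by $\log\rho_n\in\C$ and the $n$ ratios $\rho_d/\rho_{d+1}$ in the upper half plane, so it is contractible.
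\end{proof}

\end{document}
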